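# Log-Sobolev transference from one application of the HWI inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthe and Milman proved that a log-Sobolev inequality passes from a measure $\mu_1$ to any measure $\mu$ whose curvature is not too negative and whose density is bounded in $L^p(\mu_1)$. We give a one-page proof that uses neither isoperimetry nor heat-flow gradient estimates. The idea is to apply the HWI inequality to a transport that moves only a small fraction of the mass. The proof gives explicit constants. It also lowers the factor 4 in their curvature condition to 1, which we show is optimal.

## 1. The theorem and its history

Let $M$ be a complete connected Riemannian manifold with distance $d$. For a probability measure $\mu$ on $M$, let $\rho_{LS}(\mu)$ be the largest $\rho$ such that
$$\frac\rho2\,\mathrm{Ent}_\mu(F^2)\le\int|\nabla F|^2\,d\mu$$
for all $F$ that are Lipschitz on balls. Here $|\nabla F|(x)=\limsup_{y\to x}|F(y)-F(x)|/d(x,y)$. By the usual truncation and cutoff, it suffices to test bounded Lipschitz functions.

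Let $\kappa\ge0$. As in [BM], call $\mu$ *smoothly $\kappa$-semi-convex* if $\mu=e^{-\psi}\mathrm{vol}|_S$, where $S$ is a geodesically convex domain with (possibly empty) $C^2$ boundary, $\psi\in C^2(\overline S)$, and $\mathrm{Ric}+\mathrm{Hess}\,\psi\ge-\kappa$ on $S$. Call $\mu$ *$\kappa$-semi-convex* if it is a total-variation limit of such measures. The basic example is $e^{-V}dx$ on $\mathbb R^n$ with $\mathrm{Hess}\,V\ge-\kappa$.

**Theorem 1.** *Let $\mu\ll\mu_1$ be probability measures on $M$, where $\mu$ is $\kappa$-semi-convex and $\rho=\rho_{LS}(\mu_1)>0$. Let $p>1$ and suppose that $\|d\mu/d\mu_1\|_{L^p(\mu_1)}\le L$. Put*
$$q=\frac p{p-1},\qquad \lambda=\frac\rho q,\qquad r=\frac\kappa\lambda,\qquad \Lambda=1+\log L\ \ge 1 .$$
*If $r<1$, then*
$$\rho_{LS}(\mu)\ \ge\ \rho_*:=\frac{\lambda(1-r)^2}{120\,\Lambda}\,\exp\Big(-\frac{4r\Lambda}{1-r^2}\Big).\tag{1}$$

The transference theorem of Barthe and Milman [BM, Theorems 1.1 and 2.4] assumes that $\theta:=1-4r>0$. Its conclusion, with unspecified universal constants $c,C$, is
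$$\rho_{LS}(\mu)\ge c\lambda e^{-C\Lambda/\theta},\qquad\text{and}\qquad \rho_{LS}(\mu)\ge c\lambda/\Lambda\quad\text{if }\kappa=0 .$$
Theorem 1 contains both bounds. For $r=0$, (1) reads $\rho_{LS}(\mu)\ge\lambda/(120\Lambda)$. For $r<1/4$, since $\Lambda\le e^{\Lambda/2}$, it gives $\rho_{LS}(\mu)\ge\lambda e^{-2\Lambda}/214$, with no loss as $\theta\to0$.

### Previous proofs

The proof in [BM] extends Milman's treatment of bounded densities [M2]. It has four stages:

1. Herbst's argument gives concentration for $\mu_1$.
2. Concentration is transferred to $\mu$.
3. Milman's theorem [M1] converts concentration into a Gaussian isoperimetric inequality.
4. A theorem of Ledoux and Beckner converts this into a log-Sobolev inequality.

The difficulty lies in stage 3, which rests on the existence and regularity of isoperimetric minimizers and on a Heintze–Karcher comparison theorem. For $\kappa>0$, the stated constant is obtained by inspecting the proof in [M1].

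Ledoux [L] gave a proof of stage 3 using heat-semigroup gradient estimates, later extended in [DMMR]. Substituting it gives the simplest earlier route I know that allows $\kappa>0$ and arbitrary $L$. That route still has all four stages. Cattiaux and Guillin [CG] obtained explicit constants for the related spectral-gap transference in the log-concave case.

The closest method to ours is that of Gozlan, Roberto and Samson [GRS]. They pass from concentration to a non-tight transport inequality and then apply HWI. This already gives a transport proof for $\kappa=0$. For $\kappa>0$, however, comparing $f^2\mu$ with $\mu$ in HWI leaves an additive defect. Their theorem accordingly has a smallness condition on $\kappa$ that depends on the prefactor in the concentration inequality, and hence here on $L$. (These descriptions of [L] and [GRS] are from memory. No proof below depends on them.)

### What is new

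The new ingredient is inequality (4) below. Moving a fraction $\varepsilon$ of a measure to a disjoint set multiplies the transport cost by $\varepsilon$, but gains an entropy of mixing $\varepsilon\log(1/\varepsilon)$. The extra logarithm absorbs a defect of any size. As a result, no concentration, isoperimetric or Poincaré inequality has to be proved along the way, and $\kappa=0$ and $\kappa>0$ are one computation.

The range $r<1$ was anticipated in [BM, Remark 3.10]. Section 4 shows that it cannot be enlarged. Section 5 shows that (4) also yields Milman's implication from Gaussian concentration to log-Sobolev, and the spectral-gap transference theorem of [BM]. Neither section is needed for Theorem 1.

## 2. Classical tools

Write $H(\nu|\mu)$ for relative entropy and $W_2$ for the quadratic Wasserstein distance. Abbreviate
$$H(\nu)=H(\nu|\mu),\qquad \mathrm{Ent}=\mathrm{Ent}_\mu,\qquad \mathcal E(f)=\int|\nabla f|^2d\mu .$$
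Let $\mathcal P$ be the set of probability measures with bounded density with respect to $\mu$. Jensen's inequality gives
$$\int\varphi\,d\nu\le H(\nu)+\log\int e^\varphi d\mu,\qquad\text{and}\qquad H(\nu)\ge\log\frac1{\mu(A)}\ \text{ if }\nu(A)=1.\tag{2}$$

We use three textbook facts.

**(OV) The Otto–Villani theorem** ([OV]; see [GL] for arbitrary measures). If $\rho_{LS}(\mu_1)=\rho>0$, then $W_2(\nu,\mu_1)^2\le\frac2\rho H(\nu|\mu_1)$ for every probability measure $\nu$.

**(HWI)** ([OV], [V, Corollary 20.13]). Let $\mu$ be $\kappa$-semi-convex with finite second moment. Let $f\ge0$ be bounded and Lipschitz, with $\nu=f^2\mu\in\mathcal P$. Then for every $\eta\in\mathcal P$,
$$H(\nu)-H(\eta)\le 2\,W_2(\nu,\eta)\sqrt{\mathcal E(f)}+\frac\kappa2\,W_2(\nu,\eta)^2 .$$

**(R) Rothaus' lemma** ([R], [BGL, Lemma 5.1.4]). For bounded $G$ and $m\in\mathbb R$,
$$\mathrm{Ent}\big((m+G)^2\big)\le\mathrm{Ent}(G^2)+2\int G^2d\mu .$$

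HWI is usually stated for smooth densities on all of $M$. The appendix checks that it holds for convex domains and total-variation limits, and recalls the short proof of (R).

## 3. Proof of Theorem 1

**Step 1: a bound on distances.** Let $w=d\mu/d\mu_1$ and $\nu\in\mathcal P$. We have $\int w^{p-1}d\mu\le L^p$, so (2) with $\varphi=(p-1)\log w$ gives
$$H(\nu|\mu_1)=H(\nu)+\int\log w\,d\nu\le H(\nu)+\frac{H(\nu)+p\log L}{p-1}=q\big(H(\nu)+\log L\big).$$
By (OV) and the triangle inequality through $\mu_1$,
$$\sqrt{\lambda/2}\;W_2(\nu,\sigma)\le\sqrt{H(\nu)+\log L}+\sqrt{H(\sigma)+\log L}\qquad(\nu,\sigma\in\mathcal P).\tag{3}$$
Taking $\nu=\mu$ and $\sigma$ compactly supported shows that $\mu$ has finite second moment.

**Step 2: move a fraction $\varepsilon$ of the mass.** Let $f\ge0$ be bounded and Lipschitz, with $\int f^2d\mu=1$ and $\mu(f=0)\ge1/2$. Set
$$\nu=f^2\mu,\qquad \sigma=\mu(\,\cdot\mid f=0),\qquad h=H(\nu)-H(\sigma),\qquad W=W_2(\nu,\sigma).$$
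By (2), $H(\sigma)\le\log2\le H(\nu)$, so $h\ge0$.

For $0<\varepsilon<1$ let $\eta=(1-\varepsilon)\nu+\varepsilon\sigma$. Leaving the mass $(1-\varepsilon)\nu$ in place shows that $W_2(\nu,\eta)^2\le\varepsilon W^2$. Since $\nu$ and $\sigma$ are mutually singular,
$$H(\eta)=(1-\varepsilon)H(\nu)+\varepsilon H(\sigma)+(1-\varepsilon)\log(1-\varepsilon)+\varepsilon\log\varepsilon\ \le\ H(\nu)-\varepsilon\Big(h+\log\frac1\varepsilon\Big).$$
Insert these two bounds in (HWI) and divide by $\varepsilon$:
$$\boxed{\ h+\log\frac1\varepsilon-\frac\kappa2W^2\ \le\ 2W\sqrt{\mathcal E(f)/\varepsilon}\ }\tag{4}$$

**Step 3: choose $\varepsilon$.** Put
$$D=\frac{4\Lambda}{1-r^2},\qquad u=1+\frac{1-r}{1+r}\,h,\qquad \varepsilon=e^{-1-rD}.$$
By (3) and the Cauchy–Schwarz inequality with weights $(1\pm r)/2$,
$$\frac\lambda2W^2\le\big(\sqrt{h+\Lambda}+\sqrt\Lambda\big)^2\le\frac{2(h+\Lambda)}{1+r}+\frac{2\Lambda}{1-r}=\frac{2h}{1+r}+D.\tag{5}$$
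Since $\kappa=r\lambda$, (5) shows that the left side of (4) is at least $u$. Since $(1-r)D\ge2$, it also shows that $\frac\lambda2W^2\le Du$. Squaring (4) therefore gives
$$u\le\frac{8D}{\lambda\varepsilon}\,\mathcal E(f).$$
Finally, $H(\nu)+2\le h+2+\log2\le e(1+h)\le e\,\frac{1+r}{1-r}\,u$. As $32e^2<240$, we obtain
$$\mathrm{Ent}(f^2)+2\int f^2d\mu\ \le\ \frac{32e^2\Lambda e^{rD}}{\lambda(1-r)^2}\,\mathcal E(f)\ \le\ \frac2{\rho_*}\,\mathcal E(f).\tag{6}$$
By homogeneity, (6) holds without the normalization $\int f^2d\mu=1$.

**Step 4: split at a median.** This step is standard (compare [BG]). Let $F$ be bounded and Lipschitz, with median $m$. Both functions $f_\pm=(F-m)_\pm$ satisfy (6). Also $\mathcal E(f_+)+\mathcal E(f_-)=\mathcal E(F)$, because $\mu\ll\mathrm{vol}$. By (R) and the subadditivity of $\mathrm{Ent}$,
$$\mathrm{Ent}(F^2)\le\sum_\pm\Big(\mathrm{Ent}(f_\pm^2)+2\int f_\pm^2d\mu\Big)\le\frac2{\rho_*}\,\mathcal E(F).\qquad\blacksquare$$

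## 4. The condition $r<1$ is optimal

The following example is in the spirit of those of Chen and Wang [CW] for Wang's integrability criterion.

**Proposition 2.** *Let $p>1$, let $\mu_1$ be the standard Gaussian measure on $\mathbb R$, and let $\kappa=1/q$, so that $r=1$. There are $\kappa$-semi-convex probability measures $\mu^R$, $R\ge2$, such that $\sup_R\|d\mu^R/d\mu_1\|_{L^p(\mu_1)}<\infty$ and $\rho_{LS}(\mu^R)\to0$ as $R\to\infty$.*

*Proof.* Let $\mu^R=Z^{-1}e^{-V}dx$ on $(-1,R)$, where $V(x)=\kappa(Rx_+-x^2/2)$. Approximating $x_+$ uniformly by smooth convex functions shows that $\mu^R$ is $\kappa$-semi-convex. Since $V\le0$ on $(-1,0)$, we have $Z\ge1$. Using $p\kappa=p-1$,
$$(2\pi)^{-\frac{p-1}2}\int\Big(\frac{d\mu^R}{d\mu_1}\Big)^pd\mu_1\le\int_{-1}^Re^{(p-1)(x^2-Rx_+)}dx\le e^{p-1}+\frac4{(p-1)R}.$$

On $(R-1,R)$ we have $\kappa(R^2-1)/2\le V\le\kappa R^2/2$. So this interval has mass $a\le e^{-\kappa(R^2-1)/2}$. The function $f=(x-R+1)_+$ has energy $a$, and $\int f^2d\mu^R\ge ae^{-1/2}/3\ge a/5$. By (2), $\mathrm{Ent}_{\mu^R}(f^2)\ge\frac a5\log\frac1a$. Hence
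$$\rho_{LS}(\mu^R)\le\frac{20}{\kappa(R^2-1)}.\qquad\blacksquare$$

## 5. Two by-products

The next lemma replaces Step 1 when only concentration is known. The principle that concentration gives a non-tight transport inequality is from [GRS].

**Lemma 3.** *Fix a probability measure $\omega$ on $M$ and put $\Delta(\nu)^2=\sup\{\int d(x,A)^2d\nu(x):\omega(A)\ge1/2\}$. Then $W_2(\nu,\sigma)\le\Delta(\nu)+\Delta(\sigma)$.*

*Proof.* Let $\varphi,\psi$ be bounded and continuous with $\varphi(x)-\psi(y)\le d(x,y)^2$, and let $0<\tau<1$. Define $\chi(z)=\inf_y\{\psi(y)+d(z,y)^2/(1-\tau)\}$. Since $d(x,y)^2\le d(x,z)^2/\tau+d(z,y)^2/(1-\tau)$, we have $\varphi(x)\le\chi(z)+d(x,z)^2/\tau$ for all $x,z$. If $m$ is an $\omega$-median of $\chi$, it follows that
$$\varphi\le m+\frac{d(\cdot,\{\chi\le m\})^2}{\tau},\qquad \psi\ge m-\frac{d(\cdot,\{\chi\ge m\})^2}{1-\tau}.$$
By Kantorovich duality, $W_2(\nu,\sigma)^2\le\Delta(\nu)^2/\tau+\Delta(\sigma)^2/(1-\tau)$. Now optimize over $\tau$. $\blacksquare$

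**Corollary 4** (an explicit form of a theorem of Milman [M1]). *Let $\mu$ be $\kappa$-semi-convex. Suppose that $\mu(d(\cdot,A)>t)\le Ke^{-at^2/2}$ for all $t>0$ whenever $\mu(A)\ge1/2$, where $a>\kappa$. Then (1) holds for every $\lambda\in(\kappa,a)$, with $r=\kappa/\lambda$ and $L=1+K\lambda/(a-\lambda)$.*

*Proof.* Integrating the tail bound gives $\int e^{\lambda d(\cdot,A)^2/2}d\mu\le L$. With $\omega=\mu$, (2) yields $\frac\lambda2\Delta(\nu)^2\le H(\nu)+\log L$. So Lemma 3 gives (3), and Steps 2–4 apply unchanged. $\blacksquare$

Thus the consequence of [M1] on which the original proof relies is an output of the present argument.

Let $\rho_{SG}(\mu)$ be the best constant in $\rho\,\mathrm{Var}_\mu(F)\le\mathcal E(F)$. Below, $c$ and $C$ denote positive universal constants that may change from line to line.

**Corollary 5** ([BM, Theorem 2.7]). *Let $\mu\ll\mu_1$, $p$, $q$, $L$ and $\Lambda$ be as in Theorem 1, with $\kappa=0$, but assume only that $\rho:=\rho_{SG}(\mu_1)>0$. Then $\rho_{SG}(\mu)\ge c\rho/(q\Lambda)^2$.*

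*Proof.* By [GM], $\mu_1(d(\cdot,A)>t)\le e^{-c\sqrt\rho\,t}$ whenever $\mu_1(A)\ge1/2$. If $d\nu/d\mu\le K$, Hölder's inequality then gives $\nu(d(\cdot,A)>t)\le\min(1,KLe^{-c\sqrt\rho\,t/q})$. With $\omega=\mu_1$ and $T=q\Lambda/\sqrt\rho$, integration gives
$$\Delta(\nu)\le CT(1+\log K).\tag{7}$$
In particular $\mu$ has finite second moment, so Step 2 is available.

Let $f\ge0$ be bounded and Lipschitz with $\mu(f=0)\ge1/2$. We use Maz'ya's truncation. For $k\in\mathbb Z$ put
$$a_k=\mu(f>2^k),\qquad f_k=\min\big((f-2^k)_+,2^k\big),\qquad Z_k=\int f_k^2d\mu\ge4^ka_{k+1}.$$
Call $k$ *good* if $a_{k+1}>a_k/8$. For good $k$, apply Step 2 to $f_k/\sqrt{Z_k}$. By (2), $h\ge\log(1/(2a_k))$. Hence $d\nu/d\mu\le1/a_{k+1}\le16e^h$, while $d\sigma/d\mu\le2$. Lemma 3 and (7) give $W\le CT(1+h)$. So (4) with $\varepsilon=1/e$ yields
$$4^ka_{k+1}\le Z_k\le CT^2\mathcal E(f_k).$$

In the convergent sum $\Sigma=\sum_k4^ka_{k+1}$, the indices that are not good contribute at most $\frac18\sum_k4^ka_k=\Sigma/2$. Therefore
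$$\int f^2d\mu\le16\Sigma\le CT^2\sum_k\mathcal E(f_k)\le CT^2\mathcal E(f).$$
Apply this to $(F-m)_\pm$, where $m$ is a median of $F$, and add. $\blacksquare$

## Appendix. The forms of (HWI) and (R) used above

**HWI.** Suppose first that $\mu$ is smoothly $\kappa$-semi-convex and that $f$ and $g=d\eta/d\mu$ have compact support. We use displacement convexity of entropy ([CMS], [V, Chapter 17]). It provides a random minimizing geodesic $(\gamma_t)_{0\le t\le1}$ such that $(\gamma_0,\gamma_1)$ is an optimal coupling of $\nu$ and $\eta$, and the law $\nu_t$ of $\gamma_t$ satisfies
$$H(\nu_t)\le(1-t)H(\nu)+tH(\eta)+\frac\kappa2t(1-t)W_2(\nu,\eta)^2.\tag{8}$$
This is usually stated for $S=M$, but its proof uses the potential and the curvature bound only along $\gamma$. Almost surely $\gamma$ is the unique minimizing geodesic between two points of $S$, so it stays in $S$.

Put $F_t=\sqrt{f^2+t^2}$. By (2), $H(\nu_t)\ge2\,\mathbb E\log F_t(\gamma_t)-t^2$. Using $\log x\le x-1$,
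$$\frac{H(\nu)-H(\nu_t)}t\le2\,\mathbb E\,\frac{|f(\gamma_0)-f(\gamma_t)|}{t\,F_t(\gamma_t)}+t .$$
The geodesics have bounded length, so $|f(\gamma_0)-f(\gamma_t)|\le bt$ for some constant $b$. Then $f(\gamma_0)\le(1+b)F_t(\gamma_t)$, and the integrand is at most $b(1+b)/f(\gamma_0)$. This bound is integrable, since $\mathbb E[1/f(\gamma_0)]=\int f\,d\mu$. The reverse Fatou lemma and Cauchy–Schwarz give
$$\limsup_{t\to0}\frac{H(\nu)-H(\nu_t)}t\le2\,\mathbb E\Big[\frac{|\nabla f|(\gamma_0)}{f(\gamma_0)}\,d(\gamma_0,\gamma_1)\Big]\le2W_2(\nu,\eta)\sqrt{\mathcal E(f)}.$$
Together with (8), this is (HWI).

Next let $\mu^j\to\mu$ in total variation, with each $\mu^j$ smoothly $\kappa$-semi-convex. Fix a bounded, compactly supported Borel version of $g$, and apply the inequality for $\mu^j$ to the normalizations of $f^2\mu^j$ and $g\mu^j$. The normalizing constants, entropies and energies converge, because they are expressed through integrals of fixed bounded functions. The distances converge, because the measures converge in total variation within a fixed compact set. So (HWI) holds for $\mu$.

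Finally, for general $f$ and $g$, multiply both by the cutoff $\min(1,(N-d(x_0,\cdot))_+)$, normalize, and let $N\to\infty$. Entropies and energies converge by dominated convergence. The measures converge in $W_2$ because $\mu$ has finite second moment.

**Rothaus' lemma.** For $\delta>0$ put $v_t=(m+tG)^2+\delta$ and $\Phi(t)=\mathrm{Ent}(v_t)$. Then $\Phi(0)=\Phi'(0)=0$, and by (2),
$$\Phi''(t)\le2\int G^2\log\frac{v_t}{\int v_t\,d\mu}\,d\mu+\int\frac{(\partial_tv_t)^2}{v_t}\,d\mu\le2\,\mathrm{Ent}(G^2)+4\int G^2d\mu .$$
Integrate twice up to $t=1$ and let $\delta\to0$.
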